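\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Barycentric renormings and spectral calculus]
{Barycentric Renormings of Metric Spaces\\ and Spectral Calculus for Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B85, 30L05, 53C23, 60G42, 05C50}
\keywords{barycenter, renorming, martingale cotype, nonlinear spectral gap,
diamond graph}

\begin{document}

\begin{abstract}
Mendel and Naor asked which metric spaces are bi-Lipschitz equivalent to a
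\(p\)-barycentric space. We prove that they are exactly the spaces in which,
for some choice of barycenters, Pisier's martingale inequality holds for
difference quotients. Two simpler answers suggested by Banach space theory
fail, even for spaces that have Lipschitz barycenters. Pisier's inequality for
martingales of points holds in a space that embeds in no barycentric space,
and no property inherited by subsets can give a characterization. We also
answer their question on nonlinear spectral gaps of powers: if \(X\) is
\(p\)-barycentric with constant \(K\), then
\[
 \gamma_+(A^t,d^p)^{1/p}\leq 3+K\bigl(\gamma_+(A,d^p)/t\bigr)^{1/p}
\]
for every symmetric stochastic matrix \(A\). The dependence on
\(\gamma_+(A,d^p)/t\) is optimal.
\end{abstract}
\maketitle

\section{Introduction}

Give the plane the maximum norm. The points \((1,1)\) and \((1,-1)\) are at
distance one from the origin, and so is their midpoint. In the Euclidean norm
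the midpoint is strictly closer than the two points, although no distance has
changed by more than a factor \(\sqrt2\).

The same gain from averaging can be asked of a metric space \((X,d)\).
Throughout, probability measures on \(X\) have finite support, filtrations
are finite, and \(1\leq p,q,K,L<\infty\). A \emph{barycenter map} assigns a
point \(B\mu\in X\) to each probability measure \(\mu\), with
\(B\delta_x=x\). Following \cite{MN}, the space is \emph{\(p\)-barycentric}
with constant \(K\) if some barycenter map satisfies
\begin{equation}\label{eq:bary}
 d(z,B\mu)^p+\frac1{K^p}\int d(B\mu,y)^p\,d\mu(y)
 \leq\int d(z,y)^p\,d\mu(y)
\end{equation}
for all \(z\) and \(\mu\). It is \emph{\(W_p\) barycentric} if some
barycenter map is Lipschitz for the Wasserstein distance \(W_p\). This is most
restrictive when \(p=1\). Complete CAT(0) spaces satisfy \eqref{eq:bary} with
\(p=2\) and \(K=1\). Banach spaces with modulus of convexity of power type
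\(p\) satisfy it for some \(K\) \cite[Section~1.2]{MN}.

As the plane shows, \eqref{eq:bary} is not preserved by a bi-Lipschitz change
of metric. Which spaces acquire it after such a change? Mendel and Naor asked
for an intrinsic characterization, in particular among \(W_p\) barycentric
spaces \cite[Remark~1.6]{MN}.

For Banach spaces Pisier \cite{Pisier} gave an answer in terms of martingales.
Given \(B\), a sequence \(M_0,\ldots,M_n\) of random points, adapted to a
filtration \((\F_k)\) with \(\F_0\) trivial, is a \emph{martingale} if \(M_k\)
is the barycenter of the conditional law of \(M_{k+1}\) given \(\F_k\).
Pisier's inequality then takes the form
\begin{equation}\label{eq:pisier}
 d(z,M_0)^p+\frac1{K^p}\sum_{k=1}^n\E\,d(M_{k-1},M_k)^p
 \leq L^p\,\E\,d(z,M_n)^p\qquad(z\in X).
\end{equation}

In a metric space we need to follow two points and a scale. A \emph{chord
martingale} is an adapted sequence \((x_k,y_k,\ell_k)_{k=0}^n\) in
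\(X\times X\times(0,1]\), with \(\F_0\) trivial and \(\ell_0=1\), that takes
one of the following steps on each atom of \(\F_k\).
\begin{enumerate}
\item[(a)] The scale and one endpoint stay fixed. The other endpoint is the
barycenter of the conditional law of its next position.
\item[(b)] For some \(w\in X\) and \(0<\lambda<1\), the next triple is
\((x_k,w,\lambda\ell_k)\) with probability \(\lambda\) and
\((w,y_k,(1-\lambda)\ell_k)\) with probability \(1-\lambda\).
\end{enumerate}
Put \(V_k=d(x_k,y_k)/\ell_k\). In case (a), let \(\Delta_{k+1}\) be the
distance traveled by the moving endpoint, divided by \(\ell_k\). In case (b),
let \(\Delta_{k+1}=0\).

\begin{theorem}\label{thm:main}
A metric space \((X,d)\) is bi-Lipschitz equivalent to a \(p\)-barycentric
space if and only if there are a barycenter map \(B\) and constants \(K,L\)
such that every chord martingale satisfies
\begin{equation}\label{eq:chord}
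 V_0^p+\frac1{K^p}\sum_{k=1}^n\E\,\Delta_k^p\leq L^p\,\E\,V_n^p .
\end{equation}
If \eqref{eq:chord} holds, there is a metric \(\rho\) with
\(d\leq\rho\leq Ld\) in which the same map \(B\) satisfies \eqref{eq:bary}
with constant \(KL\).
\end{theorem}

In particular, a barycenter map that was Lipschitz for \(W_p\) remains so.
Inequality \eqref{eq:pisier} is the case of \eqref{eq:chord} in which
\(x_k=z\) and step (b) is never used. This special case is not enough.

\begin{theorem}\label{thm:squares}
There is a \(W_1\) barycentric metric space that has a barycenter map
satisfying \eqref{eq:pisier} with \(p=2\), but has no bi-Lipschitz embedding
into a \(q\)-barycentric space for any \(q\).
\end{theorem}

For Banach spaces there is also an answer that makes no mention of
barycenters, namely Markov \(p\)-convexity \cite{LNP,MNconvex}. Mendel and
Naor cite it as the model for their question. Like every family of
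inequalities between distances, it passes to subsets. The next example rules
out all answers of this kind.

\begin{theorem}\label{thm:dunce}
There is a compact \(W_1\) barycentric subset of a Euclidean space that is not
homeomorphic to a \(q\)-barycentric space for any \(q\).
\end{theorem}

\begin{corollary}
Let \(p\geq2\). No property of metric spaces that passes to subsets
characterizes, among \(W_p\) barycentric spaces, those that are bi-Lipschitz
equivalent to a \(p\)-barycentric space.
\end{corollary}
\begin{proof}
Euclidean spaces are \(W_p\) barycentric and \(p\)-barycentric, so they would
have the property. The subset in Theorem~\ref{thm:dunce} would inherit it.
\end{proof}

Although \eqref{eq:pisier} does not produce a new metric, it answers a second
question from \cite{MN}. For an \(n\times n\) symmetric stochastic matrix
\(A=(a_{ij})\), let \(\gamma_+(A,d^p)\) be the least \(\gamma\in[0,\infty]\)
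such that all \(f,g:\{1,\ldots,n\}\to X\) satisfy
\begin{equation}\label{eq:gamma}
 \frac1{n^2}\sum_{i,j}d(f(i),g(j))^p
 \leq\frac\gamma n\sum_{i,j}a_{ij}\,d(f(i),g(j))^p .
\end{equation}
Whether \(\gamma_+(A^t,d^p)\) decays with \(t\) in general barycentric spaces,
as it does for Ces\`aro averages, was left open in \cite[Section~1.4]{MN}.

\begin{theorem}\label{thm:powers}
Let \(A\) be symmetric and stochastic, and let \(t\geq1\) be an integer. If
some barycenter map on \(X\) satisfies \eqref{eq:pisier}, then
\begin{equation}\label{eq:powers}
 \gamma_+(A^t,d^p)^{1/p}\leq1+2L+KL\bigl(\gamma_+(A,d^p)/t\bigr)^{1/p}.
\end{equation}
This applies with \(L=1\) if \(X\) is \(p\)-barycentric with constant \(K\).
If instead \(X\) has metric Markov cotype \(p\) with constant \(N\), then
\begin{equation}\label{eq:powers-cotype}
 \gamma_+(A^t,d^p)^{1/p}\leq1+4N+4N\bigl(\gamma_+(A,d^p)/t\bigr)^{1/p}.
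\end{equation}
\end{theorem}

\subsection*{The subdivision argument}
In a normed space with linear averages, the difference quotient
\((y_k-x_k)/\ell_k\) of a chord martingale is an ordinary martingale. Its norm
is \(V_k\), and its increments have norm at least \(\Delta_k\). Thus
\eqref{eq:pisier} implies \eqref{eq:chord} there. A metric space does not
contain its difference quotients, and the two kinds of step have separate
roles. We define \(\rho(x,y)^p\) by optimizing over chord martingales that
start at \((x,y)\). Step (a) gives \eqref{eq:bary}, and step (b) gives the
triangle inequality.

To separate the two inequalities we glue squares in a tree pattern, attaching
the diagonal of each square to a side of its parent. With Euclidean squares
the result is CAT(0). We keep the barycenters of this metric, but measure
distances so that a path along two sides is no longer than the diagonal. Seen
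from a fixed point \(z\), the new squared distance is comparable to a convex
function of the old one, which proves \eqref{eq:pisier}. An argument that
passes to ever shorter chords meets a square at each scale, and this prevents
an embedding.

\subsection*{Relation to earlier results}
The infimum defining \(\rho\) is modeled on Pisier's renorming
\cite{Pisier}, and step (b) is the classical martingale of difference
quotients on a random subinterval. Mendel and Naor proved Pisier's inequality
in \(p\)-barycentric spaces \cite[Section~2]{MN}. Eskenazis, Mendel and Naor
\cite{EMN} used it to prove sharp metric cotype.

The space in Theorem~\ref{thm:squares} is a filled version of the graphs of
Laakso \cite{Laakso}, Lang and Plaut \cite{LP}, and Newman and Rabinovich
\cite{NR}. The obstruction to embedding it is their argument, used for
uniformly convex Banach spaces in \cite{JS}. What we add is a barycenter map
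satisfying \eqref{eq:pisier}. Theorem~\ref{thm:dunce} adapts the classical
observation that a contractible polyhedron need not admit a metric with unique
geodesics \cite{Sieklucki}. Here the metric need not be geodesic and the
barycenter map need not be continuous.

The two barycenter maps in Theorem~\ref{thm:squares} are different. We do not
decide whether one map can have both properties in such an example. Nor do we
decide whether inequalities between distances suffice in the narrower class of
spaces with a barycenter map that is \(1\)-Lipschitz for \(W_1\).

For the Ces\`aro average \(t^{-1}\sum_{s=1}^tA^s\), a bound of the order in
Theorem~\ref{thm:powers} is due to Mendel and Naor \cite{MNsuper,MN}. For
powers, \cite[Theorem~1.10]{MN} gives
\[
 \gamma_+(A^t,d^p)\leq(C\Gamma)^p\max\bigl\{1,\,p\gamma_+(A,d^p)/t\bigr\}^p
\]
when \(K=1\) and \(B\) is \(\Gamma\)-Lipschitz for \(W_p\). A similar bound
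holds in uniformly convex Banach spaces \cite[Section~6]{MNsuper}.
Theorem~\ref{thm:powers} removes both hypotheses and replaces the exponent
\(p\) on the maximum by \(1\). For CAT(0) spaces it improves a quadratic bound
to a linear one. By the recent proof that \(\ell_1\) has metric Markov cotype
\(2\) \cite{OpenAI}, it also applies to \(\ell_1\).

\section{Chord martingales and the new metric}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that \(d\leq\rho\leq Ld\) and that \(B\) satisfies
\eqref{eq:bary} for \(\rho\) with constant \(K\). Put
\(U_k=\rho(x_k,y_k)/\ell_k\). We claim that
\begin{equation}\label{eq:one-step}
 U_k^p+K^{-p}\,\E[\Delta_{k+1}^p\mid\F_k]\leq\E[U_{k+1}^p\mid\F_k].
\end{equation}
For step (a), apply \eqref{eq:bary} with \(z\) the fixed endpoint and use
\(d\leq\rho\). For step (b),
\[
 \E[U_{k+1}\mid\F_k]=\frac{\rho(x_k,w)+\rho(w,y_k)}{\ell_k}\geq U_k,
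\]
and Jensen's inequality applies. Take expectations in \eqref{eq:one-step} and
sum over \(k\). Since \(V_k\leq U_k\leq LV_k\), this proves \eqref{eq:chord}.
Taking \(\rho=d\) shows that \eqref{eq:bary} implies \eqref{eq:pisier} with
\(L=1\).

Conversely, assume \eqref{eq:chord} and define
\begin{equation}\label{eq:rho}
 \rho(x,y)^p=\inf\Bigl\{L^p\,\E\,V_n^p-K^{-p}\sum_{k=1}^n\E\,\Delta_k^p\Bigr\},
\end{equation}
where the infimum is over chord martingales of any length starting at
\((x,y,1)\). By \eqref{eq:chord} it is at least \(d(x,y)^p\). The choice
\(n=0\) shows that it is at most \(L^pd(x,y)^p\). Exchanging the endpoints
shows that \(\rho\) is symmetric.

Fix a first step from \((x,y,1)\). After each outcome \((x_1,y_1,\ell_1)\),
continue with a nearly optimal chord martingale for \((x_1,y_1)\), with all
its scales multiplied by \(\ell_1\). This multiplies its value in
\eqref{eq:rho} by \(\ell_1^{-p}\). The continuations can be given the same
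length, since standing still is a step of type (a). Therefore
\begin{equation}\label{eq:first-step}
 \rho(x,y)^p\leq\E\,\frac{\rho(x_1,y_1)^p}{\ell_1^p}-K^{-p}\,\E\,\Delta_1^p .
\end{equation}
For a first step of type (b), this reads
\[
 \rho(x,y)^p\leq\lambda^{1-p}\rho(x,w)^p+(1-\lambda)^{1-p}\rho(w,y)^p .
\]
If \(w\notin\{x,y\}\), choose \(\lambda=\rho(x,w)/(\rho(x,w)+\rho(w,y))\).
The right side becomes \((\rho(x,w)+\rho(w,y))^p\), so \(\rho\) is a metric.
For a first step of type (a) from \((z,B\mu,1)\), \eqref{eq:first-step} gives
\[
 \rho(z,B\mu)^p+K^{-p}\int d(B\mu,y)^p\,d\mu(y)\leq\int\rho(z,y)^p\,d\mu(y).
\]
As \(d\geq\rho/L\), this is \eqref{eq:bary} for \(\rho\) with constant \(KL\).
\end{proof}

For linear averages in a normed space, \eqref{eq:rho} is translation invariant
and homogeneous. In that case \(\rho\) comes from a norm, and we recover
Pisier's renorming.

\section{A tree of squares}

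This section proves Theorem~\ref{thm:squares}. Its three assertions are
Lemma~\ref{lem:retract} and Propositions~\ref{prop:no-embedding}
and~\ref{prop:pisier}.

\subsection{The space}
The \emph{children} of an interval \(I=[a,b]\) are the intervals
\[
 [a+2^{-j-1}|I|,\,a+2^{-j}|I|]\quad\text{and}\quad
 [b-2^{-j}|I|,\,b-2^{-j-1}|I|]\qquad(j\geq1).
\]
They cover the interior of \(I\). The length of a child is at most \(|I|/4\)
and equals its distance from \(\partial I\). Let \(\I_1=\{[0,1]\}\), and let
\(\I_{k+1}\) consist of the children of the intervals in \(\I_k\). Put
\(\varphi_k(s)=\operatorname{dist}(s,\partial I)\) if \(s\in I\in\I_k\), and
\(\varphi_k(s)=0\) elsewhere. These functions are \(1\)-Lipschitz, and
\begin{equation}\label{eq:whitney}
 2\varphi_{k+1}(s)\leq|J|\leq\varphi_k(s)\qquad(s\in J\in\I_{k+1}).
\end{equation}

Let \(c_{00}\) be the space of finitely supported real sequences
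\(x=(x_0,x_1,\ldots)\), with \(d(x,x')=\max_k|x_k-x'_k|\). Let
\(P\subseteq c_{00}\) be defined by \(0\leq x_0\leq1\) and
\(|x_k|\leq\varphi_k(x_0)\) for \(k\geq1\). Our space is
\[
 X=\{x\in P:\ |x_j|=\varphi_j(x_0)\text{ whenever }1\leq j<k\text{ and }x_k\neq0\}.
\]
By \eqref{eq:whitney}, its points satisfy \(|x_{k+1}|\leq|x_k|/2\) for
\(k\geq1\).

\begin{lemma}\label{lem:retract}
The space \(X\) is a Lipschitz retract of \(c_{00}\), and hence is \(W_1\)
barycentric.
\end{lemma}
\begin{proof}
Truncating \(x_0\) to \([0,1]\), and then each \(x_k\) to
\([-\varphi_k(x_0),\varphi_k(x_0)]\), is a Lipschitz retraction onto \(P\).
For \(x\in P\), write \(\varphi_k=\varphi_k(x_0)\) and put
\[
 r=\max_{1\leq j<k}\min\{\varphi_j-|x_j|,\,|x_k|\},\qquad
 \theta_k=\min\{\varphi_k,\ |x_k|+r,\ 3(|x_k|-3r)_+\}.
\]
Keep \(x_0\) and replace \(x_k\) by \(\operatorname{sgn}(x_k)\theta_k\) for
\(k\geq1\). The functions \(\theta_k\) are uniformly Lipschitz and
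\(0\leq\theta_k\leq3|x_k|\), so this map is Lipschitz. It fixes \(X\), where
\(r=0\).

Suppose that \(\theta_k>0\) and \(1\leq j<k\). Then \(|x_k|>3r\), so
\(|x_j|\geq\varphi_j-r\) and \(\varphi_j\geq2|x_k|\geq6r\). It follows that
\(3(|x_j|-3r)\geq3\varphi_j-12r\geq\varphi_j\), and hence
\(\theta_j=\varphi_j\). Thus the image lies in \(X\). The linear mean is
\(1\)-Lipschitz for \(W_1\), and composing it with the retraction gives a
Lipschitz barycenter map.
\end{proof}

An interval \(I\in\I_k\) and signs \(\varepsilon_1,\ldots,\varepsilon_{k-1}\)
determine a \emph{square of level \(k\)}. It consists of the points with
\[
 x_0\in I,\qquad x_j=\varepsilon_j\varphi_j(x_0)\ \ (1\leq j<k),\qquad
 |x_k|\leq\varphi_k(x_0),\qquad x_j=0\ \ (j>k).
\]
In the coordinates \((x_0,x_k)\) this is a square standing on a corner. By its
\emph{diagonal} we mean the horizontal one, where \(x_k=0\). If \(k\geq2\),
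the diagonal lies in a side of one square of level \(k-1\), the \emph{parent}.
A point with \(x_k\neq0\) determines \(I\) and the signs. Hence a square of
level \(k\geq2\) meets the union of the other squares of level at most \(k\)
exactly in its diagonal. The squares cover \(X\).

\begin{proposition}\label{prop:no-embedding}
The space \(X\) has no bi-Lipschitz embedding into a \(q\)-barycentric space.
\end{proposition}
\begin{proof}
Otherwise we may regard \(X\) as a subset of a space \((Y,\rho)\) that is
\(q\)-barycentric with constant \(K\), with \(d\leq\rho\leq Ld\) on \(X\). For
a square over \(I\) whose diagonal has ends \(v,v'\), consider the ratio
\(\rho(v,v')/|I|\). Let \(S\leq L\) be the supremum of these ratios.

Apart from one endpoint, each side of the square is a union of consecutive
diagonals of its children. By the triangle inequality and continuity, its
ends are at \(\rho\)-distance at most \(S|I|/2\). The top and bottom corners
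are at \(\rho\)-distance at least \(|I|\). Let \(m\in Y\) be the barycenter of
the uniform measure on these two corners. Then \eqref{eq:bary} gives
\[
 \rho(v,m)^q+K^{-q}(|I|/2)^q\leq(S|I|/2)^q,
\]
and the same holds for \(v'\). Thus \(\rho(v,v')\leq(S^q-K^{-q})^{1/q}|I|\)
for every square, contrary to the definition of \(S\).
\end{proof}

\subsection{A metric of nonpositive curvature}
Give a square of level \(k\) the Euclidean metric in the coordinates
\((x_0,x_k)\), multiplied by \(2^{k/2}\). A diagonal then has the same length
in its own square as in the parent. Let \(\sigma\) be the resulting length
metric on \(X\).

By Reshetnyak's theorem \cite[Theorem~II.11.1]{BH}, gluing two complete CAT(0)
spaces along isometric closed convex subsets gives a complete CAT(0) space in
which both are convex. Consequently, a finite union of squares that includes
the parent of each is a complete CAT(0) space, convex in every larger union of
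this kind. Let \(B\mu\) minimize \(\int\sigma(\cdot,y)^2\,d\mu(y)\) in such a
union containing the support of \(\mu\). By convexity it does not depend on
the union. The variance inequality \cite[Proposition~4.4]{Sturm} states that
\begin{equation}\label{eq:variance}
 \sigma(z,B\mu)^2+\int\sigma(B\mu,y)^2\,d\mu(y)\leq\int\sigma(z,y)^2\,d\mu(y)
 \qquad(z\in X).
\end{equation}

Assign to each point the square of lowest level containing it. Let
\(\kappa(x,x')\) be the level of the last common ancestor of the squares
assigned to \(x\) and \(x'\), counting each square as its own ancestor. As in
any rooted tree,
\begin{equation}\label{eq:ultra}
 \kappa(x,x')\geq\min\{\kappa(z,x),\kappa(z,x')\}.
\end{equation}
This level determines the ratio between the two metrics. Seen from a fixed
point, it is nearly a decreasing function of the distance.

\begin{lemma}\label{lem:compare}
For \(x,x'\in X\) and \(k=\kappa(x,x')\),
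\begin{equation}\label{eq:compare}
 |x_{k+1}|+|x'_{k+1}|\leq d(x,x')\leq2^{-k/2}\sigma(x,x')\leq7d(x,x').
\end{equation}
Moreover, if \(\sigma(z,x)\leq2\sigma(z,x')\), then
\(\kappa(z,x')\leq\kappa(z,x)+5\).
\end{lemma}
\begin{proof}
The first inequality is clear if \(x_{k+1}\) or \(x'_{k+1}\) vanishes.
Otherwise the two points descend from different children of the common
ancestor \(Q\). If these children lie over different intervals, then
\(\varphi_{k+1}\) has a zero between \(x_0\) and \(x_0'\), and the left side is
at most \(|x_0-x'_0|\). If they lie over the same interval, then \(x_k\) and
\(x'_k\) have opposite signs, and the left side is at most \(|x_k-x'_k|/2\).

A path can leave the union of \(Q\) and its descendants only through the
diagonal of \(Q\), which is convex. Hence the geodesic from \(x\) to \(x'\)
consists of segments in squares of level at least \(k\). On each of them
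\(d\leq2^{-k/2}\sigma\), which gives the second inequality.

For the third, move the coordinates of \(x\) beyond the \(k\)th to zero one at
a time, starting with the last. This path ends in \(Q\) and has
\(\sigma\)-length
\[
 \sum_{j>k}2^{j/2}|x_j|\leq\frac{2^{(k+1)/2}}{1-2^{-1/2}}\,|x_{k+1}|
 \leq5\cdot2^{k/2}|x_{k+1}|.
\]
Do the same for \(x'\). The two new points are at \(\sigma\)-distance at most
\(2^{k/2}\sqrt2\,d(x,x')\). Now use the first inequality and
\(5+\sqrt2\leq7\).

For the last assertion, put \(k=\kappa(z,x)\) and \(k'=\kappa(z,x')\). We may
assume \(k'\geq k+2\). Let \(I_j\) be the interval under the ancestor of level
\(j\) of the square assigned to \(z\). Since \(z_{k+2}\neq0\),
\eqref{eq:whitney} gives \(|z_{k+1}|=\varphi_{k+1}(z_0)\geq|I_{k+2}|\). On the
other hand, \(d(z,x')\leq|I_{k'}|\leq4^{k+2-k'}|I_{k+2}|\). By
\eqref{eq:compare},
\[
 2^{k/2}|I_{k+2}|\leq\sigma(z,x)\leq2\sigma(z,x')
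 \leq14\cdot2^{k'/2}\,4^{k+2-k'}|I_{k+2}|.
\]
Thus \(2^{3(k'-k)/2}\leq224\), and \(k'-k\leq5\).
\end{proof}

\subsection{Pisier's inequality}

\begin{proposition}\label{prop:pisier}
The map \(B\) satisfies \eqref{eq:pisier} in \((X,d)\) with \(p=2\), \(K=3\)
and \(L=46\).
\end{proposition}
\begin{proof}
Fix \(z\in X\) and define
\[
 W(r)=\sup_{\sigma(z,x)\leq r}2^{-\kappa(z,x)},\qquad
 \Psi(s)=\int_0^sW(2\sqrt v)\,dv,\qquad u(x)=\Psi(\sigma(z,x)^2).
\]
The function \(W\) is nondecreasing, so \(\Psi\) is convex. Let
\(r=\sigma(z,x)\). Lemma~\ref{lem:compare} gives
\(W(2r)\leq32\cdot2^{-\kappa(z,x)}\). Restricting the integral to
\([r^2/4,r^2]\) for the lower bound and using \eqref{eq:compare}, we obtain
\begin{equation}\label{eq:u}
 \tfrac34d(z,x)^2\leq\tfrac34r^2W(r)\leq u(x)\leq r^2W(2r)\leq1568\,d(z,x)^2 .
\end{equation}

Let \(b=B\mu\), \(s=\sigma(z,b)^2\) and \(a=W(2\sqrt s)\). Since \(a\) is a
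subgradient of \(\Psi\) at \(s\),
\[
 R(y)=u(y)-u(b)-a\bigl(\sigma(z,y)^2-s\bigr)\geq0 .
\]
By \eqref{eq:variance},
\begin{equation}\label{eq:gain}
 \int u\,d\mu-u(b)\geq\int\bigl(R(y)+a\,\sigma(b,y)^2\bigr)\,d\mu(y).
\end{equation}
We claim that the integrand on the right is at least \(d(b,y)^2/12\). Put
\(r=\sigma(z,y)\). If \(r\leq2\sqrt s\), then \eqref{eq:ultra} gives
\(2^{-\kappa(b,y)}\leq a\), and \eqref{eq:compare} gives
\(d(b,y)^2\leq a\,\sigma(b,y)^2\).

If \(r>2\sqrt s\), then \(r/2\leq\sigma(b,y)\leq3r/2\) and
\(2^{-\kappa(b,y)}\leq W(r)\). Hence
\(d(b,y)^2\leq\frac94r^2W(r)\leq3u(y)\). As \(u(b)\leq as\), we also have
\[
 R(y)+a\,\sigma(b,y)^2\geq\tfrac14\bigl(R(y)+ar^2\bigr)
 =\tfrac14\bigl(u(y)-u(b)+as\bigr)\geq\tfrac14u(y).
\]
This proves the claim.

Apply \eqref{eq:gain} at each step of a martingale and sum. By \eqref{eq:u},
\[
 \tfrac34d(z,M_0)^2+\tfrac1{12}\sum_{k=1}^n\E\,d(M_{k-1},M_k)^2
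 \leq1568\,\E\,d(z,M_n)^2 .
\]
Multiplying by \(4/3\) gives the stated constants.
\end{proof}

\section{A subset of Euclidean space}

A compact convex set has a point whose removal leaves no hole. We prove a
version of this for barycentric spaces. The barycenter map may be
discontinuous, so we first use it to construct continuous maps.

Let \((Y,\rho)\) be compact and \(q\)-barycentric. Call a set \emph{convex} if
it contains the barycenter of every measure supported on it. By
\eqref{eq:bary},
\begin{equation}\label{eq:jensen}
 \rho(z,B\mu)^q\leq\int\rho(z,y)^q\,d\mu(y),
\end{equation}
so closed balls are convex.

\begin{lemma}\label{lem:fill}
Every loop in a closed convex set \(C\subseteq Y\) is null-homotopic in \(C\).
\end{lemma}
\begin{proof}
Suppose that the vertices of a triangle are mapped to a set of diameter \(D\).
Send the center of each face \(\tau\) to the barycenter \(b_\tau\) of the
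images of its vertices, taken with equal weights. If \(\tau\subseteq\tau'\),
two applications of \eqref{eq:jensen} bound \(\rho(b_\tau,b_{\tau'})^q\) by the
mean \(q\)th power of the distance between the images of a vertex of \(\tau\)
and a vertex of \(\tau'\). The two vertices coincide in at least a third of
these pairs. Thus \(\rho(b_\tau,b_{\tau'})^q\leq\frac23D^q\).

Repeat this on successive barycentric subdivisions. The vertices of a simplex
in the \(j\)th subdivision have images within \(D_j=(2/3)^{j/q}D\) of one
another. Since balls are convex, all later values on that simplex lie within
\(D_j\) of each of these images. The map is therefore uniformly continuous and
extends to the whole triangle. Its image lies in every closed convex set
containing the three original values, and its restriction to an edge depends
only on the values at the ends.

Now let \(\gamma:S^1\to C\) be a loop. Take a locally finite triangulation of
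the open unit disk whose triangles shrink as they approach \(S^1\). Send each
vertex to the value of \(\gamma\) at a nearest point of \(S^1\), and extend
over the triangles as above. The image lies in \(C\). Triangles near
\(\zeta\in S^1\) are mapped into small balls about \(\gamma(\zeta)\), so we
obtain a continuous extension of \(\gamma\) to the closed disk.
\end{proof}

\begin{lemma}\label{lem:exposed}
There is a point \(e\in Y\) such that every loop in \(Y\setminus\{e\}\) is
null-homotopic in \(Y\setminus\{e\}\).
\end{lemma}
\begin{proof}
Let \((z_i)\) be dense in \(Y\). Choose \(a_i\) independently and uniformly in
\([0,2^{-i}]\), and put \(f=\sum_ia_i\rho(z_i,\cdot)^q\). With the other
coefficients fixed, \(\max_Yf\) is a convex function of \(a_i\), and
\(\rho(z_i,y)^q\) is a subgradient for every maximizer \(y\). A convex function
of one variable is differentiable almost everywhere. Almost surely, then, all
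maximizers have the same distance to each \(z_i\), so there is just one
maximizer \(e\).

A loop that avoids \(e\) lies in \(\{f\leq c\}\) for some \(c<f(e)\). This set
is closed, and it is convex by \eqref{eq:jensen}. Apply Lemma~\ref{lem:fill}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dunce}]
Let \(H\) be the dunce hat, obtained by identifying the sides of a triangle
according to the word \(aaa^{-1}\). It is a contractible two-dimensional
polyhedron \cite{Zeeman}. Realize it as a subcomplex of a triangulated cube in
some \(\R^N\). Since \(H\) is contractible, the cube retracts onto it. By
relative simplicial approximation \cite{ZeemanApprox}, the retraction can be
taken piecewise linear, and hence Lipschitz. Composing it with the linear mean
shows that \(H\) is \(W_1\) barycentric.

Given \(e\in H\), subdivide so that \(e\) is a vertex. Every edge of \(H\) lies
in at least two triangles. The link of \(e\) is therefore a finite nonempty
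graph with all degrees at least two, and it contains a cycle. By
contractibility and excision,
\[
 H_1(H\setminus\{e\})\cong H_2(H,H\setminus\{e\})
 \cong H_1(\operatorname{link}e)\neq0 .
\]
So no point of \(H\) has the property in Lemma~\ref{lem:exposed}.
\end{proof}

\section{Spectral gaps of powers and sharpness}

Let \((Z_s)_{s\geq0}\) be the Markov chain with transition matrix \(A\) and
uniform initial state, and let \((Z'_s)\) be an independent copy. Write
\(\norm{\cdot}_p\) for the \(L_p\) norm of a random variable. We may assume
that \(\gamma=\gamma_+(A,d^p)\) is finite. Fix \(f,g:\{1,\ldots,n\}\to X\) and
put
\[
 E=\norm{d(f(Z_t),g(Z_0))}_p .
\]
By \eqref{eq:gamma}, we must bound \(\norm{d(f(Z_t),g(Z'_0))}_p\) by a
multiple of \(E\). In both cases below, the single quantity \(E\) also controls
all the earlier times. This is why no Ces\`aro average is needed.

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
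Assume \eqref{eq:pisier}. We use the martingale from the proof of metric
Markov cotype in \cite{MN}, whose linear form goes back to
\cite{Ball,MNsuper}. Put \(f_0=f\) and
\(f_{s+1}(i)=B\bigl(\sum_ja_{ij}\delta_{f_s(j)}\bigr)\), and let
\(M_s=f_{t-s}(Z_s)\). Conditionally on \(Z_0,\ldots,Z_r\), the sequence
\(M_r,\ldots,M_t\) is a martingale ending at \(f(Z_t)\), and \(g(Z_0)\) is a
fixed point of \(X\). Apply \eqref{eq:pisier} with \(z=g(Z_0)\) and take
expectations. This gives
\begin{equation}\label{eq:all-times}
 \norm{d(g(Z_0),M_r)}_p\leq LE\qquad(0\leq r\leq t).
\end{equation}
The case \(r=0\) also bounds \(\sum_{s<t}\E\,d(M_s,M_{s+1})^p\) by
\((KLE)^p\). Choose \(s\) for which the corresponding term is at most
\((KLE)^p/t\). Since \(M_s\) is a function of \(Z_s\) and \(M_{s+1}\) is a
function of \(Z_{s+1}\), \eqref{eq:gamma} yields
\[
 \norm{d(M_s,M'_{s+1})}_p\leq KL(\gamma/t)^{1/p}E,
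\]
where \(M'\) is defined from \(Z'\). Now use \eqref{eq:all-times} and the
triangle inequality along
\[
 f(Z_t),\quad g(Z_0),\quad M_s,\quad M'_{s+1},\quad g(Z'_0).
\]
The result is \eqref{eq:powers}.

Next suppose that \(X\) has metric Markov cotype \(p\) with constant \(N\)
\cite[Definition~1.2]{MN}. Applied to the matrix \(A^2\), the definition
provides a map \(h\) such that
\begin{equation}\label{eq:cotype}
 \E\,d(f(Z_0),h(Z_0))^p+t\,\E\,d(h(Z_0),h(Z_2))^p
 \leq\frac{N^p}t\sum_{s=1}^t\E\,d(f(Z_0),f(Z_{2s}))^p .
\end{equation}
For \(s\leq t\), run the chain for \(t-s\) steps and then take two
conditionally independent continuations of length \(s\). Since \(A\) is
symmetric, their endpoints have the joint law of \((Z_0,Z_{2s})\). The value of
\(f\) at either endpoint is at \(L_p\) distance \(E\) from \(g(Z_0)\). The
right side of \eqref{eq:cotype} is therefore at most \((2NE)^p\).

Given \(Z_1\), the states \(Z_0\) and \(Z_2\) are independent. For each \(i\)
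we can thus choose a value \(\tilde h(i)\) of \(h\) so that
\[
 \E\,d(\tilde h(Z_1),h(Z_2))^p\leq\E\,d(h(Z_0),h(Z_2))^p\leq(2NE)^p/t .
\]
Apply \eqref{eq:gamma} to \(\tilde h\) and \(h\). The triangle inequality
through an independent value of \(\tilde h\) gives
\(\norm{d(h(Z_t),h(Z'_t))}_p\leq4N(\gamma/t)^{1/p}E\). Finally, pass along
\[
 f(Z_t),\quad h(Z_t),\quad h(Z'_t),\quad f(Z'_t),\quad g(Z'_0).
\]
The first and third steps each contribute at most \(2NE\), and the last
contributes \(E\). This proves \eqref{eq:powers-cotype}.
\end{proof}

The order of these bounds is attained in every metric space with at least two
points. Let \(J\) be the \(n\times n\) matrix with all entries \(1/n\), where
\(n\geq2\), and put \(A=(1-\varepsilon)I+\varepsilon J\) with
\(0<\varepsilon\leq1\). Discarding the term \((1-\varepsilon)I\) in
\eqref{eq:gamma} shows that \(\gamma_+(A,d^p)\leq1/\varepsilon\). Any
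nonconstant \(f=g\) gives equality. The matrix \(A^t\) has the same form, so
\[
 \gamma_+(A^t,d^p)=\frac1{1-(1-\varepsilon)^t}
 \geq\max\Bigl\{1,\frac{\gamma_+(A,d^p)}t\Bigr\}.
\]

\end{document}
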